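\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.3cm]{geometry}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Sp}{\mathbf{S}}
\newcommand{\Hp}{\mathbf{H}}
\DeclareMathOperator{\dv}{div}
\newtheorem{ethm}{Theorem}[section]
\newtheorem{eprop}[ethm]{Proposition}
\newtheorem{elem}[ethm]{Lemma}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{definition}
\newtheorem{edefi}[ethm]{Definition}
\theoremstyle{remark}
\newtheorem{erem}[ethm]{Remark}
\newenvironment{eproof}[1][Proof]{\noindent\emph{\textbf{#1}}\\$\lhd$~}{~$\rhd$\medskip}

\begin{document}

\title{The half-space is not optimal in the Hardy-Sobolev-Maz'ya inequality for convex domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Frank and Loss proved in 2012 that the Hardy-Sobolev-Maz'ya inequality (HSM in short) holds on every convex domain of $\R^n$ with a constant depending on $n$ only. They asked whether the sharp constant is that of the half-space. We show that the answer is negative in every dimension $n\ge6$: slabs and flat ellipsoids have a strictly smaller constant, for the critical exponent and for all subcritical ones. We read the inequality as a Sobolev inequality on conformally equivalent models of finite measure. A curvature-dimension condition on one of these models, used following Dupaigne, Gentil and Zugmeyer and combined with a random construction, shows that the half-space is not even asymptotically optimal as $n\to\infty$. In dimension three we obtain a partial result in the opposite direction: every convex domain satisfies the inequality with the sharp Sobolev constant, once Hardy's constant $1/4$ is replaced by $\sqrt5-2=0.236\dots$
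\end{abstract}

\section{Introduction and main results}

\subsection{The HSM inequality on convex domains}

Let $n\ge3$, let $\Omega\subsetneq\R^n$ be open and convex, and let $\delta_\Omega$ be the distance to its boundary. Hardy's inequality states that
$$
Q_\Omega(u)=\int_\Omega\Big(|\nabla u|^2-\frac{u^2}{4\delta_\Omega^2}\Big)dx\ge0,\qquad u\in\mathcal C_c^\infty(\Omega),
$$
and the constant $1/4$ cannot be improved, see~\cite{MMP}. Maz'ya~\cite{Maz} discovered that, on the half-space $\R^n_+=\{(x',t):t>0\}$, this form still controls a Sobolev norm. For
$$
2<p\le2^*=\frac{2n}{n-2},\qquad b=n-\frac{(n-2)p}{2}\in[0,2),
$$
consider the constants
\begin{equation}\label{K}
K_p(\Omega)=\inf_{u\in\mathcal C_c^\infty(\Omega)\setminus\{0\}}\frac{Q_\Omega(u)}{\big(\int_\Omega\delta_\Omega^{-b}|u|^p\,dx\big)^{2/p}},\qquad K(\Omega)=K_{2^*}(\Omega).
\end{equation}
They are invariant under dilations. Concentrating test functions at an interior point gives $K(\Omega)\le\mathsf S_n$, where $\mathsf S_n=\frac{n(n-2)}4|\Sp^n|^{2/n}$ is the Sobolev constant.

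The half-space is well understood. Tertikas and Tintarev~\cite{TT} proved that $K(\R^n_+)$ is attained and smaller than $\mathsf S_n$ when $n\ge4$, whereas Benguria, Frank and Loss~\cite{BFL} proved that $K(\R^3_+)=\mathsf S_3$. Filippas, Maz'ya and Tertikas~\cite{FMT} showed that $K(\Omega)>0$ for smooth bounded convex domains, and Frank and Loss~\cite{FL} obtained a lower bound depending only on $n$. The latter authors raised the following question:
\begin{equation}\label{question}
\text{does }\ K(\Omega)\ge K(\R^n_+)\ \text{ hold for every convex }\Omega\,?
\end{equation}
It does when $\Omega$ is a ball~\cite{BFL}. We are not aware of an earlier answer in any dimension. Our main result is the following.

\begin{ethm}[The slab and the half-space]\label{thm-1}
Let $n\ge6$, $2<p\le2^*$ and $\Sigma=\R^{n-1}\times(0,2)$. Then
$$
K_p(\Sigma)<K_p(\R^n_+).
$$
The same strict inequality holds for the ellipsoids $\{|x'|^2/R^2+(t-1)^2<1\}$ with $R$ large. In particular, the answer to~\eqref{question} is negative in every dimension $n\ge6$, even among smooth, bounded and strictly convex domains.
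\end{ethm}

\subsection{Conformal models of the half-space}

No formula is known for $K(\R^n_+)$ when $n\ge4$, so the comparison has to be made without computing either side. We use a ground state substitution, written in the conformal language used by Dupaigne, Gentil and Zugmeyer~\cite{DGZ} for the Caffarelli-Kohn-Nirenberg inequality; the proof of Proposition~\ref{prop-1} follows their curvature-dimension approach. A weighted inequality with exponent $p$ is a Sobolev inequality in the intrinsic dimension $N=\frac{2p}{p-2}$. As such, it is invariant under the changes $(\mu,\Gamma)\mapsto(c^{-N}\mu,c^2\Gamma)$ of the measure and of the carr\'e du champ (see also~\cite[Sec.~6.9]{BGL}), and it is best studied on a representative of finite measure.

\begin{edefi}[The model associated to a positive function]
Let $U$ be smooth and positive on $\R^n_+$. Its model consists of the measure, carr\'e du champ and potential
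$$
d\mu_U=t^{-b}U^p\,dx,\qquad\Gamma_U(F)=t^bU^{2-p}|\nabla F|^2,\qquad S_U=t^bU^{1-p}\Big(-\Delta U-\frac U{4t^2}\Big).
$$
\end{edefi}

If $F$ is Lipschitz with compact support in $\R^n_+$, an integration by parts gives
\begin{equation}\label{conf}
Q_{\R^n_+}(UF)=\int\big(\Gamma_U(F)+S_UF^2\big)d\mu_U,\qquad\int t^{-b}|UF|^pdx=\int|F|^pd\mu_U.
\end{equation}
Throughout, $k=\frac{n-1}2$ and $\rho$ is the hyperbolic distance to the point $(0,1)$, so that
\begin{equation}\label{rho}
2\cosh\rho=\frac{1+t^2+|x'|^2}{t}.
\end{equation}
Three models will be used.
\begin{itemize}
\item \emph{The hyperbolic model}, $U=t^{-\frac{n-2}2}$. Here $\mu_U$ and $\Gamma_U$ are those of $\Hp^n$, and $S_U=-k^2$. This is the formulation of~\cite{BFL,MS}.
\item \emph{The extremal model}, where $U$ is a minimizer for $K_p(\R^n_+)$. It has finite measure, its potential is constant, and constant functions are optimal.
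\item \emph{The explicit model}, $U=t^{-\frac{n-2}2}(\cosh\rho)^{-k}$. It has finite measure and its curvature can be computed.
\end{itemize}
The second one exists by the following known result.

\begin{thmx}[\cite{TT,MS}]\label{thm-A}
Let $n\ge4$ and $2<p\le2^*$. The infimum $K_p(\R^n_+)$ is attained, in the completion of $\mathcal C_c^\infty(\R^n_+)$ for the norm $Q_{\R^n_+}^{1/2}$, by a smooth positive function of the form $U=t^{-\frac{n-2}2}w(\rho)$.
\end{thmx}

In the extremal model, adding a second wall far from the first has two effects. The constant function must be cut off, which costs energy, and the Hardy potential increases, which saves energy. Both effects have the same order of magnitude. Their balance is a one-dimensional integral which depends neither on $p$ nor on the unknown profile $w$, and which can be made negative when $n\ge6$.

\subsection{A curvature-dimension condition and large dimensions}

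The gain produced by this argument is small. To see that the true gap is not, we first bound $K(\R^n_+)$ from below. The radial part of the explicit model satisfies the $CD(n-1,n)$ condition, so we may use the one-dimensional case of the sharp Sobolev inequality under that condition.

\begin{thmx}[\cite{BL}, {\cite[Thm.~6.8.3]{BGL}}, \cite{Pro}]\label{thm-B}
Let $\varphi$ be smooth and positive on a bounded interval $(0,r_0)$, with $\varphi''+\varphi\le0$. Let $\mu$ be the probability measure proportional to $\varphi^{n-1}dr$. Then every Lipschitz function $F$ satisfies
$$
\Big(\int|F|^{2^*}d\mu\Big)^{2/2^*}\le\frac4{n(n-2)}\int F'^2d\mu+\int F^2d\mu.
$$
\end{thmx}

\begin{eprop}[Lower bound for the half-space]\label{prop-1}
For $n\ge3$, with $B$ denoting Euler's Beta function,
$$
1\ge\frac{K(\R^n_+)}{\mathsf S_n}\ge\left(\frac{B\big(\frac n2,\frac{n-1}{n-2}\big)}{2B\big(\frac n2,\frac12\big)}\right)^{2/n}=1-O\Big(\frac{\log n}n\Big).
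$$
\end{eprop}

\begin{ethm}[A uniform gap]\label{thm-2}
There exist $c>0$ and $n_0$ such that, for every $n\ge n_0$, some convex polyhedron $\Omega\subset\R^n$ satisfies
$$
K(\Omega)\le(1-c)K(\R^n_+).
$$
\end{ethm}

\subsection{Dimension three}

When $n=3$, question~\eqref{question} asks whether $K(\Omega)=\mathsf S_3$ for all convex domains. We prove this with a slightly smaller Hardy constant.

\begin{ethm}[Sharp Sobolev constant on convex domains of $\R^3$]\label{thm-3}
Let $\Omega\subsetneq\R^3$ be open and convex. Then, for all $u\in\mathcal C_c^\infty(\Omega)$,
\begin{equation}\label{3d}
\int_\Omega|\nabla u|^2dx-(\sqrt5-2)\int_\Omega\frac{u^2}{\delta_\Omega^2}dx\ge\mathsf S_3\Big(\int_\Omega u^6dx\Big)^{1/3}.
\end{equation}
The constant $\mathsf S_3$ is optimal for every $\Omega$.
\end{ethm}

The proof relies on the following theorem of Druet.

\begin{thmx}[\cite{Dru}]\label{thm-C}
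Let $D\subset\R^3$ be a smooth bounded domain, and let $V\in\mathcal C^\infty(\overline D)$ be such that $-\Delta-V$ is coercive on $H^1_0(D)$. Write its Dirichlet Green function as $\frac1{4\pi}\big(|x-y|^{-1}+\mathfrak m(y)+o(1)\big)$ when $x\to y$. If $\mathfrak m\le0$ on $D$, then
$$
\int_D(|\nabla u|^2-Vu^2)dx\ge\mathsf S_3\|u\|_6^2,\qquad u\in H^1_0(D).
$$
\end{thmx}

\begin{erem}
\begin{itemize}
\item We do not settle~\eqref{question} in dimensions $3$, $4$ and $5$. For $n=3$, one would have to replace $\sqrt5-2$ by $1/4$ in~\eqref{3d}.
\item A convex combination of Sobolev's inequality and the inequality of~\cite{FL} loses on the Sobolev constant as soon as the Hardy term is present. We know of no earlier result which keeps the constant $\mathsf S_3$ and a positive multiple of $\int u^2/\delta_\Omega^2$ on all convex domains.
\item Slabs are known to be extremal for the $L^2$ remainder term in Hardy's inequality on convex domains of given inradius~\cite{AW}. We do not claim that they minimize $K$.
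\end{itemize}
\end{erem}

Section~\ref{sec-2} contains the proof of Theorem~\ref{thm-1}. Proposition~\ref{prop-1} and Theorem~\ref{thm-2} are proved in Section~\ref{sec-3}, and Theorem~\ref{thm-3} in Section~\ref{sec-4}. The three sections are independent.

\section{The slab in the extremal model}\label{sec-2}

Let $U$ be given by Theorem~\ref{thm-A}. After multiplying it by a constant, its Euler-Lagrange equation reads $S_U=1$. Writing $\mu=\mu_U$ and $Z=\mu(\R^n_+)<\infty$, we then have $Q_{\R^n_+}(U)=Z$, and so
\begin{equation}\label{Z}
K_p(\R^n_+)=Z^{1-2/p}.
\end{equation}
We first check that constant functions may be used in this model.

\begin{elem}[Cut-off functions]\label{lem-cut}
There are Lipschitz functions $0\le\zeta_j\le1$, with compact support in $\R^n_+$, such that $\zeta_j\to1$ almost everywhere and $\int U^2|\nabla\zeta_j|^2dx\to0$.
\end{elem}

\begin{eproof}
Let $u_j\in\mathcal C_c^\infty(\R^n_+)$ converge to $U$ in the completion, and set $F_j=u_j/U$. By~\eqref{conf} and since $S_U\ge0$,
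$$
\int U^2|\nabla(F_i-F_j)|^2dx\le Q_{\R^n_+}(u_i-u_j).
$$
Hence $\nabla F_j$ converges in $L^2(U^2dx)$. Its limit is $0$, because $F_j\to1$ in $L^p(\mu)$. Along a subsequence, $\zeta_j=\min(1,\max(F_j,0))$ has the required properties.
\end{eproof}

The only other information on $U$ that we need is its behavior far from the boundary.

\begin{elem}[Mass of the horospheres]\label{lem-N}
There is a constant $c_1>0$ such that
$$
M(t):=\int_{\R^{n-1}}U(x',t)^2dx'=(c_1+o(1))\,t^{2-n}\qquad\text{as }t\to\infty.
$$
\end{elem}

\begin{eproof}
In the hyperbolic model, the equation $S_U=1$ becomes
$$
(\sinh^{n-1}\!\rho\;w')'=-\sinh^{n-1}\!\rho\;(k^2w+w^{p-1}).
$$
So $w$ is decreasing. As $w\in L^p(\Hp^n)$, it follows that $w\le Ce^{-(n-1)\rho/p}$. The function $\psi=\sinh^k\!\rho\;w$ solves
$$
\psi''=\Big(\frac{k(k-1)}{\sinh^2\rho}-w^{p-2}\Big)\psi,
$$
and the coefficient on the right decays exponentially. Therefore $\psi=A_0+A_1\rho+o(1)$ at infinity, with $(A_0,A_1)\ne(0,0)$.

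Suppose that $A_1\neq0$. Then $\int_1^\infty\psi^{-2}<\infty$. In geodesic polar coordinates $(\rho,\theta)$, the Cauchy-Schwarz inequality gives, for all $\rho\ge1$,
$$
\int_{\Sp^{n-1}}\zeta_j(\rho,\theta)^2d\theta\le C\int_{\Sp^{n-1}}\int_1^\infty\psi^2|\partial_\rho\zeta_j|^2\,d\rho\,d\theta\le C\int U^2|\nabla\zeta_j|^2dx\to0.
$$
This contradicts $\zeta_j\to1$. So $A_1=0$ and $A_0>0$, which means that $\omega(\rho)=(2\cosh\rho)^kw(\rho)$ has a positive limit at infinity. By~\eqref{rho},
$$
U(x',t)=\frac{\sqrt t\;\omega(\rho)}{(1+t^2+|x'|^2)^k},
$$
and $\rho\ge\log t$. Integrating in $x'$, we get $M(t)=(c_1+o(1))\,t\,(1+t^2)^{-k}$, as claimed.
\end{eproof}

The next lemma is the only place where $n\ge6$ is used. For $1\le s<2$, set
$$
W(s)=\frac1{4(2-s)^2}-\frac1{4s^2},\qquad J(\phi)=\int_1^2s^{2-n}\big(\phi'^2-W\phi^2\big)ds.
$$

\begin{elem}[The one-dimensional balance]\label{lem-J}
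If $n\ge6$, there is a Lipschitz function $\phi$ on $[1,2]$, vanishing near $s=2$, such that $\phi(1)=1$ and $J(\phi)<0$.
\end{elem}

\begin{eproof}
Write $\phi=\sqrt{2-s}\;g$, where $g$ is Lipschitz and vanishes near $2$. Then
$$
\phi'^2-\frac{\phi^2}{4(2-s)^2}=(2-s)g'^2-gg'.
$$
Integrating the last term by parts, we find $J(\phi)=I(g)$, where
$$
I(g)=\frac{g(1)^2}2+\int_1^2s^{2-n}\Big[(2-s)\Big(g'^2+\frac{g^2}{4s^2}\Big)-\frac{n-2}{2s}\,g^2\Big]ds.
$$
The condition that $g$ vanishes near $2$ can now be dropped. Indeed, the functions
$$
\chi_\varepsilon(s)=\min\Big(1,\frac{\log_+((2-s)/\varepsilon^2)}{\log(1/\varepsilon)}\Big)
$$
satisfy $\int_1^2(2-s)\chi_\varepsilon'^2ds=1/\log(1/\varepsilon)$, so $I(\chi_\varepsilon g)\to I(g)$ as $\varepsilon\to0$ for every $g\in\mathcal C^1([1,2])$. It is thus enough to find $\beta$ such that
$$
I(s^\beta)=\frac12+\Big(\beta^2+\frac14\Big)\int_1^2(2-s)s^{2\beta-n}ds-\frac{n-2}2\int_1^2s^{2\beta+1-n}ds<0.
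$$

$\bullet$ If $n\ge7$, take $\beta=1/2$. Then
$$
I(s^{1/2})=\frac12+\frac{1-2^{2-n}}{n-2}-\frac{(n-1)(1-2^{3-n})}{2(n-3)}=\frac{2^{2-n}\big((n-2)^2+1\big)-1}{(n-2)(n-3)}.
$$
This is negative, since $2^m>m^2+1$ for all $m\ge5$.

$\bullet$ If $n=6$, take $\beta=3/4$. Then
$$
I(s^{3/4})=\frac12+\frac{13}{28}\big(1-2^{-7/2}\big)-\frac98\big(1-2^{-5/2}\big)=\frac{25\sqrt2-36}{224}.
$$
This is negative, since $1250<1296$.
\end{eproof}

\begin{eproof}[Proof of Theorem~\ref{thm-1}]
Extend the function $\phi$ of Lemma~\ref{lem-J} by $1$ on $(0,1]$ and by $0$ on $[2,\infty)$. For $L$ large, let $\phi_L(t)=\phi(t/L)$ and $\Sigma_L=\R^{n-1}\times(0,2L)$. On this slab,
$$
\frac1{4\delta_{\Sigma_L}^2}=\frac1{4t^2}+\frac1{L^2}W(t/L)\,\mathbf 1_{t>L}.
$$
The functions $u_j=U\phi_L\zeta_j$ are Lipschitz with compact support in $\Sigma_L$, so they are admissible in~\eqref{K}. By~\eqref{conf},
$$
Q_{\Sigma_L}(u_j)=\int\phi_L^2\zeta_j^2\,d\mu+\int U^2|\nabla(\phi_L\zeta_j)|^2dx-\frac1{L^2}\int_{L<t<2L}W(t/L)\,U^2\phi_L^2\zeta_j^2\,dx.
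$$
By Lemma~\ref{lem-N}, $U^2$ is integrable on $\{L<t<2L\}$. Lemma~\ref{lem-cut} and dominated convergence then give $Q_{\Sigma_L}(u_j)\to\int\phi_L^2d\mu+E_L$, where
$$
E_L=\frac1L\int_1^2M(Ls)\big(\phi'^2-W\phi^2\big)ds=L^{1-n}\big(c_1J(\phi)+o(1)\big)\qquad\text{as }L\to\infty.
$$
Fix $L$ such that $E_L<0$. Since $\delta_{\Sigma_L}\le t$ and $b\ge0$,
$$
\int\delta_{\Sigma_L}^{-b}|u_j|^pdx\ge\int|\phi_L\zeta_j|^pd\mu\longrightarrow\int|\phi_L|^pd\mu.
$$
Finally, the model has finite measure, so H\"older's inequality gives $\int\phi_L^2d\mu\le Z^{1-2/p}\|\phi_L\|^2_{L^p(\mu)}$. Using~\eqref{Z}, we conclude that
$$
K_p(\Sigma)=K_p(\Sigma_L)\le\frac{\int\phi_L^2d\mu+E_L}{\|\phi_L\|_{L^p(\mu)}^2}<Z^{1-2/p}=K_p(\R^n_+).
$$

Now fix $u\in\mathcal C_c^\infty(\Sigma)$ whose quotient is smaller than $K_p(\R^n_+)$. As $R\to\infty$, the ellipsoids increase to $\Sigma$, and their distance functions converge to $\delta_\Sigma$ uniformly on the support of $u$. The same test function therefore works for $R$ large.
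\end{eproof}

\section{The explicit model and large dimensions}\label{sec-3}

In this section $p=2^*$, so that $b=0$.

\subsection{The curvature-dimension condition}

\begin{eproof}[Proof of Proposition~\ref{prop-1}]
In the hyperbolic model, symmetric decreasing rearrangement preserves the $L^2$ and $L^p$ norms and does not increase the Dirichlet energy~\cite{Bae}. We may thus restrict~\eqref{conf} to compactly supported Lipschitz functions of $\rho$.

Let $U=t^{-\frac{n-2}2}w_0$, with $w_0=(\cosh\rho)^{-k}$, and set $\nu=\frac1{n-2}$. A direct computation gives
$$
-\Delta_{\Hp^n}w_0-k^2w_0=k(k+1)(\cosh\rho)^{-2}w_0.
$$
Since $w_0^{2-p}=(\cosh\rho)^{2+2\nu}$, we obtain
\begin{equation}\label{SU}
S_U=k(k+1)(\cosh\rho)^{2\nu}\ge\frac{n(n-2)}4.
$$
Moreover, $\Gamma_U$ and $\mu_U$ are the carr\'e du champ and the volume of the metric $w_0^{4\nu}g_{\Hp^n}=dr^2+\varphi^2g_{\Sp^{n-1}}$, where
$$
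dr=(\cosh\rho)^{-1-\nu}d\rho,\qquad\varphi=\sinh\rho\,(\cosh\rho)^{-1-\nu}.
$$
The variable $r$ ranges over a bounded interval, and
$$
\frac{d\varphi}{dr}=\frac{1+\nu}{\cosh\rho}-\nu\cosh\rho,\qquad\frac{d^2\varphi}{dr^2}=-(\cosh\rho)^{2\nu}\big(1+\nu+\nu\cosh^2\rho\big)\varphi\le-\varphi.
$$
So Theorem~\ref{thm-B} applies. Together with~\eqref{conf} and~\eqref{SU}, it gives $K(\R^n_+)\ge\frac{n(n-2)}4\mu_U(\R^n_+)^{2/n}$. Now
$$
\mu_U(\R^n_+)=|\Sp^{n-1}|\int_0^\infty\frac{\sinh^{n-1}\rho}{(\cosh\rho)^{n(1+\nu)}}d\rho=\frac{|\Sp^{n-1}|}2B\Big(\frac n2,\frac{n-1}{n-2}\Big),
$$
while $|\Sp^n|=|\Sp^{n-1}|B(\frac n2,\frac12)$. By Stirling's formula, the ratio of these two volumes is equivalent to $(2\pi n)^{-1/2}$, and the proposition follows.
\end{eproof}

\subsection{Random polyhedra}

We look for a polyhedron whose boundary passes within distance $O(1/n)$ of a fixed proportion of the unit sphere, while removing very little of it. The Hardy term is then of order $n^2$, like the Dirichlet energy. The distance decreases linearly as the faces move inward, whereas the removed proportion varies exponentially, and this leaves room for the construction.

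\medskip

\begin{eproof}[Proof of Theorem~\ref{thm-2}]
For an integer $A\ge1$, set
$$
\varepsilon=4e^{-A/2},\qquad\tau=\frac1{64(A+2)^2},\qquad a=\sqrt{\frac{\tau}{8\pi^2}}.
$$
We fix $A$ so large that $\varepsilon\le\tau a^2$. In particular $\varepsilon\le1/8$ and $2\varepsilon\le\tau$. These numbers do not depend on $n$. Let $h=1/(an)$, and assume that $n\ge6$ is so large that $Ah\le a$.

$\bullet$ \emph{Choice of the faces.} Let $\sigma$ be the uniform probability measure on $\Sp^{n-1}$ and $P(s)=\sigma(\theta_1>s)$. The density of $\theta_1$ is proportional to $(1-s^2)^{(n-3)/2}$, whose logarithmic derivative is at most $-(n-3)a\le-1/(2h)$ on $[a,1)$. Hence
$$
P(a+Ah)\le e^{-A/2}P(a).
$$
Draw $m=\lceil1/P(a)\rceil$ independent unit vectors $e_i$ with law $\sigma$, and define
$$
\mathcal G=\{\theta:\max_i\theta\cdot e_i>a\},\qquad\mathcal B=\{\theta:\max_i\theta\cdot e_i>a+Ah\}.
$$
The expectation of $1-\sigma(\mathcal G)$ is $(1-P(a))^m\le1/e$, and that of $\sigma(\mathcal B)$ is at most $mP(a+Ah)\le\varepsilon/2$. Since $\frac4{3e}+\frac12<1$, Markov's inequality provides vectors $e_i$ such that
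$$
\sigma(\mathcal G)\ge\frac14,\qquad\sigma(\mathcal B)\le\varepsilon.
$$
For this choice, let $\delta(x)=a+(A+2)h-\max_ix\cdot e_i$ and $\Omega=\{\delta>0\}$. Then $\delta_\Omega=\delta$ on $\Omega$.

Consider the shell $1\le|x|\le e^\ell$, where $e^\ell=1+\frac h{2a}$, and write $\theta=x/|x|$. Since $Ah\le a$, we have $e^\ell(a+Ah)\le a+(A+1)h$. So, in the shell,
\begin{equation}\label{shell}
\delta\ge h\ \text{ if }\theta\notin\mathcal B,\qquad\delta\le(A+2)h\ \text{ if }\theta\in\mathcal G.
\end{equation}

$\bullet$ \emph{The test function.} Let $v=|x|^{-\frac{n-2}2}\sin(\frac\pi\ell\log|x|)$ in the shell and $v=0$ elsewhere. Set
$$
\eta=\min(1,\delta_+/h),\qquad u=v\eta\in H^1_0(\Omega),\qquad T=\int\frac{v^2}{|x|^2}dx.
$$
Inside the shell, $-\Delta v=\Lambda v/|x|^2$ with $\Lambda=\frac{(n-2)^2}4+\frac{\pi^2}{\ell^2}$. For $n$ large, $e^{2\ell}\le2$, and~\eqref{shell} gives
$$
\int|\nabla u|^2dx=\Lambda\int\frac{v^2\eta^2}{|x|^2}dx+\int v^2|\nabla\eta|^2dx\le\Big(\Lambda+\frac{2\varepsilon}{h^2}\Big)T.
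$$
It also gives
$$
\int_\Omega\frac{u^2}{4\delta^2}dx\ge\frac{\sigma(\mathcal G\setminus\mathcal B)}{4(A+2)^2h^2}\,T\ge\frac{2\tau}{h^2}\,T.
$$
As $n\to\infty$, we have $\ell\sim1/(2a^2n)$, so that $\pi^2/\ell^2\sim\frac12\tau a^2n^2$. Therefore
$$
Q_\Omega(u)\le(\Lambda-\tau a^2n^2)\,T=\frac{n^2}4\big(1-2\tau a^2+o(1)\big)T.
$$
On the other hand, $u=v$ when $\theta\notin\mathcal B$, and H\"older's inequality on the shell yields
$$
\|u\|_{2^*}^2\ge(1-\varepsilon)\|v\|_{2^*}^2\ge(1-\varepsilon)\big(\ell\,|\Sp^{n-1}|\big)^{-2/n}\,T.
$$
Since $(\ell\,|\Sp^{n-1}|/|\Sp^n|)^{2/n}\to1$, the polyhedra $\Omega=\Omega_n$ satisfy
$$
\limsup_{n\to\infty}\frac{K(\Omega_n)}{\mathsf S_n}\le\frac{1-2\tau a^2}{1-\tau a^2}<1.
$$
By Proposition~\ref{prop-1}, $K(\R^n_+)/\mathsf S_n\to1$, which completes the proof.
\end{eproof}

\section{Convex domains in dimension three}\label{sec-4}

With $X=\nabla\log U$, the condition $S_U\ge0$ reads $\dv X+|X|^2+\frac1{4t^2}\le0$. As in the vector field proofs of Hardy's inequality (see for instance~\cite{BFT}), such a condition is useful even when $X$ is not a gradient. This allows us to attach a field to each face of a polyhedron and to glue the fields together.

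Set
$$
\lambda=\sqrt5-2,\qquad\gamma=\frac1{4\lambda}=\frac{2+\sqrt5}4,\qquad\alpha=\frac{1+\sqrt5}2.
$$
These numbers satisfy
\begin{equation}\label{numbers}
\frac{\alpha^2}\gamma-4\alpha+4=0,\qquad4\alpha+2-8\gamma=0,\qquad\alpha\ge\gamma.
\end{equation}
Fix $y\in\R^3$, and write $z=x-y$ and $r=|z|$. Let $H$ be an open half-space containing $y$, with inner unit normal $e$ and distance function $d=\delta_H(x)$. On $H\setminus\{y\}$, define
$$
\xi=\frac{4d\,\delta_H(y)}{r^2},\qquad f=\frac1{\alpha+\gamma\xi},\qquad X_H=-\frac z{r^2}+f\Big(\frac ed-\frac z{r^2}\Big).
$$
We also write $\kappa=4d^2/r^2$. Since $e\cdot z=d-\delta_H(y)$, we have
\begin{equation}\label{ez}
\frac{4d\,e\cdot z}{r^2}=\kappa-\xi.
\end{equation}

\begin{elem}[Inside a cell]\label{lem-ric}
On $H\setminus\{y\}$, we have $\dv X_H+|X_H|^2+\lambda/d^2\le0$.
\end{elem}

\begin{eproof}
Let $X_0=-z/r^2$ and $Y=e/d-z/r^2$. In dimension three, $\dv X_0+|X_0|^2=0$. From~\eqref{ez} and $\nabla\xi=\xi(e/d-2z/r^2)$, we get
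$$
4d^2\dv Y=-4-\kappa,\quad8d^2X_0\cdot Y=2\xi,\quad4d^2|Y|^2=4+2\xi-\kappa,\quad4d^2\,Y\cdot\nabla\xi=\xi(4+3\xi-\kappa).
$$
As $\nabla f=-\gamma f^2\nabla\xi$, it follows that
\begin{align*}
\frac{4d^2}{f^2}\Big(\dv X_H+|X_H|^2+\frac\lambda{d^2}\Big)&=\frac{(\alpha+\gamma\xi)^2}\gamma+(\alpha+\gamma\xi)(2\xi-4-\kappa)-\gamma\xi(4+3\xi-\kappa)+4+2\xi-\kappa\\
&=\Big(\frac{\alpha^2}\gamma-4\alpha+4\Big)+(4\alpha+2-8\gamma)\xi-(\alpha+1)\kappa.
\end{align*}
By~\eqref{numbers}, this equals $-(\alpha+1)\kappa\le0$.
\end{eproof}

\begin{elem}[Between two cells]\label{lem-jump}
Let $H_1$ and $H_2$ be half-spaces containing $y$. At every point $x\ne y$ of $H_1\cap H_2$ where $\delta_{H_1}=\delta_{H_2}$, we have
$$
(X_{H_1}-X_{H_2})\cdot(e_1-e_2)\ge0.
$$
\end{elem}

\begin{eproof}
Let $d$ be the common distance. Using~\eqref{ez} and $f_1-f_2=-\gamma f_1f_2(\xi_1-\xi_2)$, we find
$$
(X_{H_1}-X_{H_2})\cdot(e_1-e_2)=\frac{f_1f_2}{4d}\Big[2\Big(\frac1{f_1}+\frac1{f_2}\Big)|e_1-e_2|^2-\gamma(\xi_1-\xi_2)^2\Big].
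$$
By~\eqref{ez} again, the vectors $q_i=e_i-2dz/r^2$ satisfy $|q_i|^2=1+\xi_i$. Hence $\xi_1-\xi_2=(q_1+q_2)\cdot(e_1-e_2)$, and
$$
(\xi_1-\xi_2)^2\le2(2+\xi_1+\xi_2)|e_1-e_2|^2.
$$
Since $\alpha\ge\gamma$, we have $1/f_i\ge\gamma(1+\xi_i)$. So the bracket is nonnegative.
\end{eproof}

\begin{eproof}[Proof of Theorem~\ref{thm-3}]
Fix $u\in\mathcal C_c^\infty(\Omega)$. On the support of $u$, the function $\delta_\Omega$ is a uniform limit of distance functions of finite intersections of supporting half-spaces. We may thus assume that $\Omega=H_1\cap\dots\cap H_m$, with pairwise distinct normals $e_i$. Then $\delta_\Omega=\min_i\delta_{H_i}$. We call $C_i$ the open cell where $\delta_{H_i}$ is the strict minimum.

Let $D\Subset\Omega$ be a smooth bounded domain containing the support of $u$, and let $V\in\mathcal C^\infty(\overline D)$ satisfy $0\le V\le\lambda/\delta_\Omega^2$. As $\lambda<1/4$, Hardy's inequality shows that $-\Delta-V$ is coercive on $H^1_0(D)$. For $y\in D$, let $G$ be $4\pi$ times its Green function with pole $y$. By elliptic regularity,
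$$
G=\frac1r+\mathfrak m(y)+O(r),\qquad\partial_rG=-\frac1{r^2}+O(1).
$$
Define $X=X_{H_i}$ on $C_i$. Near $y$ we have $f=O(r^2)$, so the radial component of $X$ is $X_r=-1/r+O(r)$.

We expand $\int_{D\setminus B_\varepsilon(y)}|\nabla G-GX|^2\ge0$ and integrate by parts in each cell. On the interface $\Pi_{ij}$ between $C_i$ and $C_j$, the outer normal of $C_i$ is $(e_i-e_j)/|e_i-e_j|$. Since $-\Delta G=VG$ away from $y$ and $G=0$ on $\partial D$, we obtain
\begin{multline*}
0\le\sum_i\int_{C_i\cap D\setminus B_\varepsilon}\big(V+\dv X+|X|^2\big)G^2-\sum_{i<j}\int_{\Pi_{ij}\cap D\setminus B_\varepsilon}\frac{(X_{H_i}-X_{H_j})\cdot(e_i-e_j)}{|e_i-e_j|}\,G^2\\
+\int_{\partial B_\varepsilon}G\,(X_rG-\partial_rG).
\end{multline*}
By Lemmas~\ref{lem-ric} and~\ref{lem-jump}, both terms on the first line are nonpositive. Moreover $X_rG-\partial_rG=-\mathfrak m(y)/r+O(1)$, so the last integral tends to $-4\pi\mathfrak m(y)$ as $\varepsilon\to0$. Hence $\mathfrak m(y)\le0$ for every $y\in D$.

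Theorem~\ref{thm-C} now gives $\int(|\nabla u|^2-Vu^2)dx\ge\mathsf S_3\|u\|_6^2$. Letting $V$ tend to $\lambda/\delta_\Omega^2$ uniformly on $D$, we get~\eqref{3d}. The constant $\mathsf S_3$ is optimal, since it is already optimal in Sobolev's inequality on $\Omega$.
\end{eproof}

{\footnotesize
\begin{thebibliography}{MMP98}

\bibitem[AW07]{AW} F.~G. Avkhadiev and K.-J. Wirths. Unified Poincar\'e and Hardy inequalities with sharp constants for convex domains. \emph{Z. Angew. Math. Mech.}, 87:632--642, 2007.

\bibitem[Bae19]{Bae} A. Baernstein II. \emph{Symmetrization in analysis}. Cambridge University Press, 2019.

\bibitem[BFL08]{BFL} R.~D. Benguria, R.~L. Frank and M. Loss. The sharp constant in the Hardy-Sobolev-Maz'ya inequality in the three dimensional upper half-space. \emph{Math. Res. Lett.}, 15:613--622, 2008.

\bibitem[BFT04]{BFT} G. Barbatis, S. Filippas and A. Tertikas. A unified approach to improved $L^p$ Hardy inequalities with best constants. \emph{Trans. Amer. Math. Soc.}, 356:2169--2196, 2004.

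\bibitem[BGL14]{BGL} D. Bakry, I. Gentil and M. Ledoux. \emph{Analysis and geometry of Markov diffusion operators}. Springer, 2014.

\bibitem[BL96]{BL} D. Bakry and M. Ledoux. Sobolev inequalities and Myers's diameter theorem for an abstract Markov generator. \emph{Duke Math. J.}, 85:253--270, 1996.

\bibitem[DGZ21]{DGZ} L. Dupaigne, I. Gentil and S. Zugmeyer. A conformal geometric point of view on the Caffarelli-Kohn-Nirenberg inequality. arXiv:2111.15383, 2021.

\bibitem[Dru02]{Dru} O. Druet. Elliptic equations with critical Sobolev exponents in dimension 3. \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire}, 19:125--142, 2002.

\bibitem[FL12]{FL} R.~L. Frank and M. Loss. Hardy-Sobolev-Maz'ya inequalities for arbitrary domains. \emph{J. Math. Pures Appl.}, 97:39--54, 2012.

\bibitem[FMT07]{FMT} S. Filippas, V. Maz'ya and A. Tertikas. Critical Hardy-Sobolev inequalities. \emph{J. Math. Pures Appl.}, 87:37--56, 2007.

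\bibitem[Maz85]{Maz} V. Maz'ya. \emph{Sobolev spaces}. Springer, 1985.

\bibitem[MMP98]{MMP} M. Marcus, V.~J. Mizel and Y. Pinchover. On the best constant for Hardy's inequality in $\R^n$. \emph{Trans. Amer. Math. Soc.}, 350:3237--3255, 1998.

\bibitem[MS08]{MS} G. Mancini and K. Sandeep. On a semilinear elliptic equation in $\Hp^n$. \emph{Ann. Sc. Norm. Super. Pisa Cl. Sci. (5)}, 7:635--671, 2008.

\bibitem[Pro15]{Pro} A. Profeta. The sharp Sobolev inequality on metric measure spaces with lower Ricci curvature bounds. \emph{Potential Anal.}, 43:513--529, 2015.

\bibitem[TT07]{TT} A. Tertikas and K. Tintarev. On existence of minimizers for the Hardy-Sobolev-Maz'ya inequality. \emph{Ann. Mat. Pura Appl.}, 186:645--662, 2007.

\end{thebibliography}}

\end{document}
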